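\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PF}[1]{\noindent\textit{Proof of #1.}}
\newcommand{\QED}[1]{\hspace*{\fill}$\square$(#1)\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\HFL}{\widehat{HFL}}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}

\title[Classification of seiferters for a trefoil knot]
{A classification of seiferters for Seifert surgeries on a trefoil knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all seiferters for $m$--surgery on the trefoil knot $T_{-3,2}$, for every integer $m\ne 0,-1,-5,-7$. The hyperbolic ones are exactly those constructed by Deruelle, Miyazaki and Motegi. In particular there are precisely three if $m\le -8$ or $m\ge 1$, and none if $m=-4$, the slope for which existence was left open. The range is optimal: each of the four excluded surgeries has a further hyperbolic seiferter.
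\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ and $m$ an integer. Following \cite{DMM1}, we call $(K,m)$ a \textit{Seifert surgery} when the surgered manifold $K(m)$ has a Seifert fibration, degenerate fibers (of index zero) being permitted. A \textit{seiferter} for $(K,m)$ is an unknot $c\subset S^3-K$, not split from $K$, which is a fiber of some such fibration. We consider seiferters up to isotopy of the link $K\cup c$, and call $c$ \textit{hyperbolic} if this link is hyperbolic. Twisting along $c$ turns $(K,m)$ into other Seifert surgeries, so each seiferter determines a line through the vertex $(K,m)$ of the Seifert Surgery Network.

Every surgery on $T_{-3,2}$ has three \textit{basic seiferters}: a meridian $c_\mu$ and the exceptional fibers $s_{-3}$, $s_2$ of the knot exterior. Deruelle, Miyazaki and Motegi \cite{DMM} constructed unknots $c^k$ $(k\in\Z)$ for which $T_{-3,2}\cup c^k$ is the Montesinos link $M(-\frac12,\frac23,\frac1{2k+4})$, of linking number $\pm(k+1)$. They proved that $c^m$, $c^{m+1}$, $c^{m+2}$ are distinct seiferters for $(T_{-3,2},m)$, isotopic in $T_{-3,2}(m)$ to $c_\mu$, $s_{-3}$, $s_2$ respectively. The knots $c^{-2},c^{-3},c^{-4}$ are basic, $c^{-5}$ is the $(-1,2)$ cable of $s_{-3}$, and all other $c^k$ are hyperbolic. Their main theorem gives a hyperbolic seiferter for each $m\ne-4$, and at least three if $m\le-8$ or $m\ge-1$. Whether one exists for $m=-4$ is left open there. In \cite{DMM3} they obtain restrictions on seiferters which arise from a single band sum. We classify seiferters with no assumption on how they arise.

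\begin{theorem}\label{main}
Let $m$ be an integer other than $0,-1,-5,-7$. The seiferters for $(T_{-3,2},m)$ are precisely the following.
\begin{enumerate}
\item The basic seiferters $c_\mu$, $s_{-3}$, $s_2$.
\item The knots $c^m$, $c^{m+1}$, $c^{m+2}$.
\item The $(1,m+6)$ cable of $c_\mu$, if $m\neq-6$.
\item The knot $c^{-5}$, if $m=-8$.
\end{enumerate}
\end{theorem}

The seiferters in (3) and (4) are not hyperbolic; compare \cite[Corollary~3.15]{DMM1}. None of the four exceptions can be removed.

\begin{theorem}\label{extra}
If $m\in\{0,-1,-5,-7\}$, then $(T_{-3,2},m)$ has a hyperbolic seiferter other than $c^m$, $c^{m+1}$, $c^{m+2}$.
\end{theorem}

For $m=-1$ and $m=-5$ this is proved in \cite[Lemma~5.3]{DMM} and \cite{DMM3}. We supply examples for $m=0,-7$. We do not classify the seiferters at these four slopes.

\begin{corollary}
The surgery $(T_{-3,2},m)$ has a hyperbolic seiferter if and only if $m\ne-4$. The number of hyperbolic seiferters is as follows.
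\[
\begin{array}{c|cccccccccc}
m&\le-8&-7&-6&-5&-4&-3&-2&-1&0&\ge1\\ \hline
\text{number}&3&\ge3&1&\ge1&0&1&2&\ge4&\ge4&3
\end{array}
\]
\end{corollary}

We also answer \cite[Question~3.14]{DMM}: the hypothesis $m\ne-2$ in \cite[Theorem~3.13(2)]{DMM} is necessary.

\begin{corollary}\label{triple}
Twisting three successive surgeries on $T_{-3,2}$ along a common seiferter never yields the $(-2)$--, $(-1)$--, $0$--surgeries on a hyperbolic knot.
\end{corollary}

The proof of Theorem~\ref{main} has two stages. In Sections~\ref{sec:lk}--\ref{sec:alex} we determine the two-variable Alexander polynomial of $T_{-3,2}\cup c$. The main tool is the parity argument of Ozsv\'ath and Szab\'o \cite{OSseif}, applied to many Dehn fillings on $c$ at once. For earlier applications of Floer homology to seiferters, see \cite{BM,Gai}. In Section~\ref{sec:detect} we find a Seifert surface of genus one for the link, and recover the link from the way this surface meets a disk bounded by $c$. Section~\ref{sec:extra} contains the proofs of Theorem~\ref{extra} and Corollary~\ref{triple}.

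\section{Preliminaries}

We pass to mirror images: from now on $K=T_{3,2}$ and $n=-m$. Seiferters keep their names, except that $s_{-3}$ becomes $s_3$. Until the end of Section~\ref{sec:detect}, $n\notin\{0,1,5,7\}$.

Let $c$ be a seiferter for $(K,n)$. Put $L=K\cup c$, $Y=K(n)$ and $W=|\lk(K,c)|$. Let $M$ be the exterior of $L$, and let $V$ and $N$ be the exteriors of $c$ in $S^3$ and in $Y$. Slopes $\alpha$ on $\partial V$ are measured in the usual framing of $c\subset S^3$, and $M(\alpha)$, $V(\alpha)$, $N(\alpha)$ denote the Dehn fillings. We write first homology multiplicatively. The meridians of $K$ and $c$ are $x$ and $y$, and $u=xy$.

\begin{theorem}[{\cite[Theorem~6.1]{Sch}, \cite{Ga}}]\label{GS}
Let $P\subset S^3$ be a compact $3$--manifold with a compressible boundary torus, and $J\subset P$ a knot with irreducible, boundary irreducible exterior. Suppose that the torus is still compressible after a nontrivial surgery on $J$. Then either $J$ is cabled and the slope is the cabling slope, or $P$ and the surgered manifold are solid tori and $J$ is a $0$-- or $1$--bridge braid. If the slope is not integral, $J$ is a $0$--bridge braid.
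\end{theorem}

Let $h$ be a regular fiber of the exterior of $K$. The following table lists five \textit{models} $c_0$, with $w_0=\lk(K,c_0)$ and the slope $f_0$ of a regular fiber on the boundary of the exterior of $c_0$ in $Y$.
\[
\begin{array}{c|ccccc}
c_0&c_\mu&s_3&s_2&c^{-5}\ (n=8\text{ only})&h\\ \hline
w_0&1&2&3&4&6\\
f_0&1/(n-6)&2/3&3/2&2&6
\end{array}
\]

\begin{lemma}\label{model}
If $n\ne6$, then $c$ is isotopic in $Y$ to a model. If $n=6$, then either $c$ is isotopic in $Y$ to $c_\mu$, or $c$ is one of the seiferters $s_2,s_3,c^{-5}$.
\end{lemma}

\PF{Lemma~\ref{model}}
Let $n\ne6$. All Seifert fibrations of $Y$ over $S^2$ are isotopic \cite[proof of Proposition~2.2]{DMM3}, so their fibers are isotopic to $c_\mu,s_3,s_2$ or $h$. Other fibrations exist only for the prism manifolds $K(4)$ and $K(8)$. They have base $\mathbb RP^2$, with no exceptional fiber if $n=4$ and one if $n=8$. Remove the exceptional fiber, or any fiber if $n=4$. What remains is a twisted $I$--bundle over the Klein bottle, which also fibers over $D^2(2,2)$. So the removed fiber is isotopic to $s_3$. For $n=8$ a regular fiber is then the rational longitude of the exterior of $s_3$. This has slope $2^2/8=1/2$, so it is $c^{-5}$. In particular $c^{-5}$ is a seiferter for $(K,8)$.

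Let $n=6$, so that $Y$ is a sum of lens spaces of orders $2$ and $3$. If $\partial N$ is incompressible, $c$ is the degenerate fiber. It is then the connected sum of cores of the two summands, as is $c_\mu$, and the two are isotopic. Otherwise Theorem~\ref{GS} shows that $K$ is cabled in $V$, necessarily about an unknot $J$, and that $\frac23$-- or $\frac32$--surgery on $J$ leaves $\partial V$ compressible. By Theorem~\ref{GS} again, either $J$ is a core of $V$ and $c$ is basic, or $J\cup c$ is a $(2,2k)$ torus link with $|k|\ge2$ and the slope has distance one from $k$. In the latter case the slope is $\frac32$ and $k=2$, which gives $c^{-5}$.
\QED{Lemma~\ref{model}}

We assume henceforth that $c$ is isotopic in $Y$ to a model $c_0$, with $c_0=c_\mu$ if $n=6$. Let $v=\pm W$ be $\lk(K,c)$ for the orientation induced from $c_0$, and let $f$ be the fiber slope on $\partial N$. The rational longitude of $N$ has slope $W^2/n$, so
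\begin{equation}\label{f}
v\equiv w_0 \pmod n,\qquad f=f_0+(W^2-w_0^2)/n .
\end{equation}
An isotopy in $Y$ between oriented knots with the same linking number $v$ identifies their exteriors so as to fix the classes $x$ and $y$. Indeed it fixes $y$ and sends $x$ to some $xy^k$, and the relation $x^ny^v=1$ forces $k=0$.

\section{Linking numbers of seiferters}\label{sec:lk}

\begin{lemma}\label{group}
If $c_0=h$, then $v\ne0,6$.
\end{lemma}

\PF{Lemma~\ref{group}}
Killing a meridian of $K$ turns $\pi_1(N)$ into $\Z/W$. Killing a regular fiber turns it into $\Pi=\Z_2*\Z_3*\Z_r$, where $r=|n-6|\ge2$.

Suppose $v=6$. The map $\pi_1(N)\to\Z/6$ is the same as for $h$, so it factors through $\Pi\to\Z_2*\Z_3$. Its kernel maps onto the free product of a free group of rank two and six copies of $\Z_r$, whose abelianization needs eight generators. But this kernel is normally generated by six conjugates of the meridian.

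Suppose $v=0$. The regular fiber has class $y^{\pm f}$, where $f$ is a nonzero integer. Let $\omega$ be the character with $\omega(x)=1$ and $\omega(y)=e^{2\pi i/f}$. It descends to $\Pi$ and is nontrivial on each factor, so $\dim H_1(N;\omega)\ge\dim H_1(\Pi;\omega)=2$. Adding one relation lowers this dimension by at most one, whereas $H_1(\Z;\omega)=0$.
\QED{Lemma~\ref{group}}

\begin{lemma}\label{adj}
Suppose $n<0$. Then $v=w_0$ or $W\ge w_0+|n|$. If $c_0=h$, then $v\ne n-6$.
\end{lemma}

\PF{Lemma~\ref{adj}}
Let $g_0\in\{0,1\}$ be the genus of $c_0$, and write $v=w_0+kn$. As a closed positive braid, $K\cup c_0$ has a Legendrian representative with rotation numbers zero, $tb(K)=1$ and $tb(c_0)=2g_0-1$. Stabilize $K$ positively $|n|$ times. This makes the trace of $(n,2g_0-2)$--surgery a Stein surface with $\langle c_1,[K]\rangle=\pm n$ and $\langle c_1,[c_0]\rangle=0$.

A disk in $B^4$ bounded by $c$, the track of the isotopy in a collar of $Y$, and the core of the handle on $c_0$ form an embedded sphere $S$. Since $S\cdot[K]=v$, its class is $[c_0]+k[K]$. The adjunction inequality $S\cdot S+|\langle c_1,S\rangle|\le-2$ \cite[Theorem~11.4.7]{GSt} gives
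\[
2g_0+2kw_0-k^2|n|+|kn|\le0 .
\]
If $k\ge1$, this yields $-v\ge w_0+|n|$, strictly if $g_0=1$. If $k\le-1$, then $v\ge w_0+|n|$.
\QED{Lemma~\ref{adj}}

\begin{lemma}\label{zero}
If $W=0$, then $n\in\{2,3\}$ and $c=c^{-1}$.
\end{lemma}

\PF{Lemma~\ref{zero}}
By \eqref{f} and the preceding lemmas, $n=w_0\in\{2,3\}$ and $f=-\frac43$ or $-\frac32$. Hence $N(-1)$ is a lens space of order $n$. It is $n$--surgery on the knot $K_1$ obtained by twisting $K$ once along $c$. A nontrivial knot has no integral lens space surgery of order less than five \cite{KMOS}, so $K_1$ is trivial. Thus $K_1\cup c$ has trivial components and linking number zero, and its $(1,1)$--surgery is the Poincar\'e sphere $K(1)$. These properties characterize the positive Whitehead link \cite[Proposition~4.2]{GLLM}. So $c$ is unique, and equals $c^{-1}$.
\QED{Lemma~\ref{zero}}

We assume from now on that $W\ge1$.

\section{Inequalities from Floer homology}

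Floer homology is taken over $\mathbb F=\Z/2$. A rational homology sphere is \textit{even} if its $HF^+$ is supported in even $\Z/2$--grading. L-spaces are even, and so is the boundary of a positive definite star-shaped plumbing of spheres associated to a Seifert fibration \cite{OSplumb}. For $\alpha\ne0$, the manifold $N(\alpha)$ is a longitudinal surgery on the knot $K$ in the lens space $V(\alpha)$, with rational framing $n-W^2/\alpha$.

\begin{definition}
A slope $\alpha\ne0,W^2/n$ is \textit{good} if this framing is positive and $N(\alpha)$ is even, or if it is negative and $-N(\alpha)$ is even.
\end{definition}

\begin{lemma}\label{good}
\begin{enumerate}
\item If $n<6$, every slope $\alpha\ne W^2/n$ outside the closed interval with ends $0$ and $f$ is good.
\item If $n\ge6$, then $N(\alpha)$ is an L-space for all large $\alpha$.
\item Both $0$ and $f$ are limits of good slopes.
\end{enumerate}
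\end{lemma}

\PF{Lemma~\ref{good}}
If $c_0=c^{-5}$, then $N(\alpha)$ fibers over $\mathbb RP^2$ for $\alpha\ne f$, and is an L-space \cite{BGW}. Otherwise the base is $S^2$, and $N(\alpha)$ bounds a positive or negative definite plumbing according to the sign of its Euler number. As $\alpha$ runs around the circle of slopes, this sign changes at $f$ and $W^2/n$, while the sign of the framing changes at $0$ and $W^2/n$. So agreement of the two signs changes exactly at $0$ and $f$. The plumbing for $N(\infty)=K(n)$ is positive definite if $0<n<6$ and negative definite if $n<0$. This proves (1). For $n>6$ we have $f>W^2/n>0$ by \eqref{f}, and for $n=6$ we have $f=\infty$, so (3) follows too.

If $n>6$, both $N(\infty)$ and the sum of lens spaces $N(f)$ are L-spaces. The L-space slopes form an interval missing $W^2/n$ \cite{RR}, so they include all $\alpha>f$. If $n=6$, then for large $\alpha$ the manifold $N(\alpha)$ is a surgery on $K$ with slope near $6$, which is an L-space.
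\QED{Lemma~\ref{good}}

Write the graded Euler characteristic of $\HFK(V(\alpha),K)$ as $\chi=\sum\chi_\xi\,\xi$, where $\xi\in H_1(M(\alpha))$, and put $\eta_\pm(\xi)=\sum_{k\ge1}k\,\chi_{\xi x^{\pm k}}$.

\begin{lemma}\label{eta}
Let $\alpha$ be good.
\begin{enumerate}
\item We have $\eta_\pm\ge0$. The nonzero groups $\HFK(\xi)$ in the extreme Alexander gradings have $\chi_\xi\ne0$.
\item If $N(\alpha)$ is an L-space, then $\eta_-(\xi)\le\eta_-(\xi x)$. If the framing $\lambda$ is moreover positive, then $\eta_-(\xi)\,\eta_+(\xi\lambda)=0$.
\item If the framing is positive, all large surgeries on $K\subset V(\alpha)$ are even.
\end{enumerate}
\end{lemma}

\PF{Lemma~\ref{eta}}
After reversing orientation if necessary, the framing is positive. Then $HF^+(N(\alpha))$ is the homology of the cone of the vertical maps $A^+_\xi\to B^+_\xi$ and the horizontal maps $A^+_\xi\to B^+_{\xi\lambda}$ \cite[Theorem~6.1]{OSrat}. Each $H_*(B^+_\xi)$ is a single tower. An odd class in $H_*(A^+_\xi)$ would therefore give an odd class in $HF^+(N(\alpha))$. So each $H_*(A^+_\xi)$ is even, which is (3).

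The vertical map is onto in homology. Hence its kernel, the complex $C_\xi\{i<0,\ j\ge0\}$, has even homology. Its Euler characteristic is $\eta_+(\xi)$, and one step below the top grading it is the top group $\HFK$. The horizontal map treats $\eta_-$ in the same way. This gives (1).

In the L-space case each $H_*(A_\xi^+)$ is a tower and the two maps are $U^{\eta_+(\xi)}$ and $U^{\eta_-(\xi)}$. The horizontal map from $A^+_{\xi x}$ factors through that from $A^+_\xi$ up to the usual inclusion and $U$--maps, which gives the standard inequality $\eta_-(\xi)\le\eta_-(\xi x)$. If $\eta_-(\xi)$ and $\eta_+(\xi\lambda)$ were both positive, neither map would hit $H_*(\widehat B_{\xi\lambda})$, and $\widehat{HF}(N(\alpha))$ would have an odd class.
\QED{Lemma~\ref{eta}}

Orient $c$ so that $\lk(K,c)=W$. Normalize the Alexander polynomial $\Delta=\sum a_{ij}x^iy^j$ of $L$ by $a_{ij}=a_{W-1-i,W-1-j}$ and $\Delta(1,1)=W$. The Torres formulas read
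\[
\Delta(1,y)=1+\dots+y^{W-1},\qquad \Delta(x,1)=(x^{-1}-1+x)(1+\dots+x^{W-1}).
\]
Let $\kappa(i)$ be the point of $[0,W]$ nearest to $i$, and $t^+=\max(t,0)$. Define $G$, for real $j$, and $\tau\colon\Z^2\to\Z$ by
\begin{equation}\label{G}
G(i,j)=\sum_{i'<i,\ j'\ge j}a_{i'j'},\qquad G(i,j)=(\kappa(i)-\kappa(j))^+-\delta_{iW}+\tau(i,j).
\end{equation}
Then $\tau(W-i,W-j)=\tau(i,j)$, and $G(i,j)=\kappa(i)+\delta_{i0}-\delta_{iW}$ for $j\ll0$. Let $\tau_0$ be the characteristic function of the two rays $\{(0,j):j\le0\}$ and $\{(W,j):j\ge W\}$. The function $\sigma=\tau-\tau_0$ has finite support, and we put $E=\sum\sigma(i,j)$. Taking differences in \eqref{G} gives
\begin{equation}\label{Delta}
\Delta=\Delta_W-(1-x^{-1})(1-y^{-1})\sum\sigma(i,j)x^iy^j,
\end{equation}
where for any integer $w$ we set
\[
\Delta_w=x^{-1}+\frac{u-u^{w-1}}{1-u}+xu^{w-1}.
\]

Let $\bar L$ be the mirror image of $L$, again oriented to have linking number $W$. Its slopes are the negatives of those of $L$, and bars denote its invariants. Since $\bar a_{ij}=a_{i,W-1-j}$,
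\begin{equation}\label{mirror}
\tau(i,j)+\bar\tau(i,W-j)=\delta_{i0}\qquad(i\le0).
\end{equation}

Let $\alpha=p/q$ with $q>0$, and let $\gamma\in H_1(M(\alpha))$ be the core of the filling, so that $y=\gamma^q$ and $x^W=\gamma^{-p}$. The element $\chi$ is $1-x$ times the Turaev torsion of $M(\alpha)$ (see \cite{RR}). By the gluing formula for torsion,
\begin{equation}\label{chi}
\chi=(1-x)\Delta/(1-\gamma^{-1})
\end{equation}
up to sign and translation. For $\alpha>0$, expanding $x\chi/(1-x)^2$ in powers of $x$ and $\gamma^{-1}$ yields
\begin{equation}\label{line}
\eta_-(x^i\gamma^l)=\sum_{k\in\Z}G(i+kW,\ l/q+k\alpha).
\end{equation}
The sign is correct because both sides are positive for $i\gg0$. In particular, for fixed $(i,j)$ with $i\le W$ and all large $\alpha$,
\begin{equation}\label{large}
\eta_-(x^iy^j)=(\kappa(i)-\kappa(j))^++\tau(i,j).
\end{equation}

\begin{proposition}\label{lower}
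Suppose $n<6$. Then $\tau\ge0$, and $\tau(0,j)\ge1$ whenever $j\le0$ and $W-2j\ge f$. The same holds for $\bar\tau$, with $-f$ in place of $f$.
\end{proposition}

\PF{Proposition~\ref{lower}}
Large slopes are good for both $L$ and $\bar L$. By \eqref{large}, $\tau(i,j)\ge0$ if $i\le W$ and $\kappa(i)\le\kappa(j)$, and hence everywhere by symmetry. Likewise $\bar\tau\ge0$. By \eqref{mirror} and symmetry, both vanish unless $0\le i\le W$.

Now put $\alpha=W-2j$, which is a limit of good slopes with large denominators. Letting $l/q$ tend to $j-\frac12$ in \eqref{line}, we obtain
\[
0\le\sum_kG(kW,j+k\alpha)=\tau(0,j)+\tau(W,W-j)-1=2\tau(0,j)-1.
\]
The argument for $\bar\tau$ is identical.
\QED{Proposition~\ref{lower}}

Consider the link Floer complex over $\mathbb F[U_1,V_1,U_2,V_2]$. Let $A_{i,j}$ be its summand in Alexander grading $(i-\frac W2,j-\frac W2)$, and index $\HFL$ in the same way. We recall some facts from \cite{OSlink,MO,BG}. The group $H_*(A_{i,j})$ computes $HF^-$ of a large surgery on the link. It has the form $\mathbb F[U]\oplus T_{i,j}$, with $T_{i,j}$ torsion and the free generator in degree $-2H(i,j)$. The function $H$ is nonincreasing in each variable, and $H(W-i,W-j)=H(i,j)+i+j-W$. For large $j$ (resp.\ $i$), $A_{i,j}$ is equivalent to the complex of the trefoil in grading $i-W$ (resp.\ of the unknot in grading $j-W$). We denote these limits by $A_{i,\infty}$ and $A_{\infty,j}$.

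\begin{proposition}\label{Hfn}
If $n>0$, then $\sigma\ge0$ and
\begin{equation}\label{H}
H(i,j)+\dim T_{i,j}=\max(0,W-i,W-j,W-i-j)+\tau(i,j).
\end{equation}
If $n<0$, then \eqref{H} holds for $\bar L$. If $n\ge6$, then $W<n$.
\end{proposition}

\PF{Proposition~\ref{Hfn}}
By Lemmas~\ref{good} and \ref{eta}(3), large surgeries on the link in question are even, so $T_{i,j}$ lies in odd degree. The Euler characteristic formula for $HFL^-$ now shows that the mixed second differences of the left side of \eqref{H} are the numbers $-a_{ij}$. By \eqref{G} the same is true of the right side. The two sides agree when $i$ or $j$ is large, so they are equal.

Let $n>0$. Monotonicity and symmetry show that $H$ is at least the maximum in \eqref{H}, so $\tau\ge0$. Since $K$ is right-handed, $H(W,j)\ge H(W,\infty)=1$. Thus $\tau(W,j)\ge1$ for $j\ge W$, and $\sigma\ge0$.

Let $n\ge6$, and take a large integer $\alpha$. By \eqref{chi}, $\chi$ is invariant under $\xi\mapsto u^W\xi^{-1}$. If $W\ge n$, then \eqref{large} shows that $\eta_-(1)$ and $\eta_+(x^ny^W)=\eta_-(x^{W-n})$ are both positive. This contradicts Lemma~\ref{eta}(2).
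\QED{Proposition~\ref{Hfn}}

For $\phi\in H^1(M;\mathbb R)$, let $\|\phi\|_T$ be the Thurston norm and $\|\phi\|_\Delta$ the breadth of $\Delta$ with respect to $\phi$. We say that $\phi\ne0$ has \textit{slope} $\alpha$ if it vanishes on the slope $\alpha$ of $\partial V$.

\begin{lemma}\label{norm}
Suppose $c\ne s_2,s_3$. If $\phi$ has slope $0$ or $f$, then $\|\phi\|_T\le\|\phi\|_\Delta$.
\end{lemma}

\PF{Lemma~\ref{norm}}
First let $\phi$ be primitive with good slope $\alpha$. The breadth of $\HFK(V(\alpha),K)$ is $|\phi(x)|$ minus the maximal Euler characteristic of a rational Seifert surface dual to $\phi$ \cite{Ni2}. By Lemma~\ref{eta}(1) it is also the breadth of $\chi$. So by \eqref{chi} the norm of $\phi$ in $M(\alpha)$ is at most $\|\phi\|_\Delta-|\phi(\gamma)|+1$, where the $1$ allows for a disk.

The manifold $M$ is irreducible and is neither a cable space nor $T^2\times I$. By \cite{BT}, for all but finitely many $\alpha$ the norm $\|\phi\|_T$ is the norm in $M(\alpha)$ plus $|\phi(\gamma)|$. Hence $\|\phi\|_T\le\|\phi\|_\Delta+1$. Rescale and pass to the limit using Lemma~\ref{good}(3).
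\QED{Lemma~\ref{norm}}

\section{Alexander polynomials of seiferters}\label{sec:alex}

\begin{lemma}\label{sum}
Put $C=(w_0(n-w_0)-11)^2$ if $c_0\ne h$, and $C=(6n-47)^2+24n(n-7)$ if $c_0=h$. Then
\[
24nE=C-(W(n-W)-11)^2,\qquad 24n(\bar E+2)=(W(n+W)+11)^2-C.
\]
\end{lemma}

\PF{Lemma~\ref{sum}}
The function $\Delta(t^W,t^{-n})/(t^W-1)$ is the torsion of $N$ for the homomorphism determined by $y\mapsto t^{-n}$. It is therefore the same for $c$ and $c_0$. After symmetrizing and putting $t=e^z$, it has the form $z^{-1}(1+Iz^2+\cdots)$. From \eqref{Delta} we find
\[
I=\frac{(W^2-1)(n-W)^2-W^2}{24}+W-(W-1)(n-W)+nE,
\]
that is,
\[
24I+n^2-24n+121=(W(n-W)-11)^2+24nE .
\]
For the first four models the Alexander polynomial is, up to a unit, $1-x+x^2$, $1+x^3y$, $1+x^2y+x^4y^2$, $(1+x^2y)(1+x^3y^2)$. Each is $\Delta_{w_0}$, so the left side equals $C$. For $h$ the polynomial is $(u^6-1)^2/((u^2-1)(u^3-1))$, so $24I=59(n-6)^2-36$ and the left side is again $C$. This proves the first formula. The link $\bar L$ with slope $-n$ has the same $I$, which gives the second.
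\QED{Lemma~\ref{sum}}

Let $c'$ be the cable in Theorem~\ref{main}(3). It is the image of $h$ under the isotopy of $Y$ taking the surgery solid torus to a neighborhood of $c_\mu$, and so has $v=6-n$. The link $K\cup c'$ is the connected sum of $K$ and the $(2,2(n-6))$ torus link. Let $N'$ be the exterior of $c'$ in $Y$.

\begin{proposition}\label{alex}
For a suitable orientation of $c$, with $w=\lk(K,c)$, the following hold.
\begin{enumerate}
\item If $c_0\ne h$, then $w\in\{w_0,n-w_0\}$ and $L$ has Alexander polynomial $\Delta_w$.
\item If $c_0=h$, then $w=n-6$ and $L$ has Alexander polynomial $(1-x+x^2)(1-u^w)/(1-u)$. Some homeomorphism $N\to N'$ fixes both $x$ and $y$ or inverts both.
\end{enumerate}
\end{proposition}

For $w>0$, the conclusion of (1) says that $\tau=\tau_0$. For $w<0$, it says that $\bar\tau=\tau_1$, where $\tau_1$ is obtained from $\tau_0$ by deleting the endpoints $(0,0)$ and $(W,W)$ of the rays. This is a direct substitution in \eqref{Delta}.

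\medskip
\PF{Proposition~\ref{alex}}
We first prove (1) and determine $W$ in (2).

\textit{Case 1. $n\ge6$.} By Proposition~\ref{Hfn}, $v\in\{w_0,w_0-n\}$ and $\sigma\ge0$. If $c_0\ne h$, Lemma~\ref{sum} gives $E=0$, so $\sigma=0$. If $c_0=h$, then $v=6-n$ by Lemma~\ref{group}.

\textit{Case 2. $n\in\{2,3,4\}$.} Again $\sigma\ge0$. If $c_0\ne h$, then $E\ge0$ gives $W(n-W)\ge w_0(n-w_0)$. By \eqref{f}, either $W\in\{w_0,n-w_0\}$ and $E=0$, or $(n,w_0,W)=(2,3,1)$. In the last case $f=-\frac52$, so $\bar\tau\ge\tau_1$ by Proposition~\ref{lower}. Lemma~\ref{sum} gives $\bar E=-2$, so $\bar\tau=\tau_1$.

If $c_0=h$, then $E\ge0$ gives $W<6$. So $W=6-n$ or $(n,W)=(2,2)$. In the last case $f=-10$, and Proposition~\ref{lower} gives $\bar E\ge-8$, while Lemma~\ref{sum} gives $\bar E=-15$.

\textit{Case 3. $n<0$.} If $v=w_0$, then $c_0\ne h$ by Lemma~\ref{group}, and $f=f_0\le W$. So $\sigma\ge0$ by Proposition~\ref{lower}, and $E=0$. Otherwise $W\ge w_0+|n|$ by Lemma~\ref{adj}. Put
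\[
P=W(W-|n|),\qquad P_0=w_0(w_0+|n|),\qquad d=(P-P_0)/|n| .
\]
By \eqref{f}, $d$ is a nonnegative even integer and $-f=W+d+w_0-f_0$.

If $c_0\ne h$, then $1<w_0-f_0<2$, so Proposition~\ref{lower} gives $\bar E\ge-d-2$. Lemma~\ref{sum} gives $\bar E+2=-d(P+P_0+22)/24$. As $P+P_0\ge4$, we get $d=0$. Thus $W=w_0-n$ and $\bar\tau=\tau_1$.

If $c_0=h$, the same two results give $\bar E\ge-d$ and $\bar E+2=|n|+7-d(P+P_0+22)/24$. Since $P\ge P_0=6|n|+36$, we get $d(12|n|+70)\le24|n|+120$. Hence $d=0$, and $v=6-n$ by Lemma~\ref{adj}.

\smallskip
It remains to finish (2). If $v=6-n$, the isotopy from $c$ to $c'$ provides the homeomorphism. Otherwise $v=n-6$ and $n\in\{2,3,4\}$. We then compose the isotopy with a homeomorphism of $Y$ which preserves the oriented knot $h$ and inverts $H_1(Y)$. For $n=2$ the identity will do. For $n=3,4$ we interchange the two exceptional fibers of equal index, whose classes are $x$ and $x^{-1}$.

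If $n<6$, replace $L$ by $\bar L$ and drop the bars. Then $n=W\pm6$, $f=W$, and $\sigma\ge0$ by Proposition~\ref{lower} or \ref{Hfn}. For $c'$ the corresponding function $\sigma'$ is the characteristic function of $\{(i,i):0<i<W\}$. The map
\[
\pi\colon\Z^2\to\Z\oplus\Z/3,\qquad (i,j)\mapsto(Wi-nj,\ i-j)
\]
factors through $H_1(N)$. By invariance of torsion, the two Alexander polynomials have the same image under $\pi$ up to a unit. They have the same symmetry and the same coefficient sum, and the target has no $2$--torsion, so the images are equal. By \eqref{Delta}, $\sigma$ and $\sigma'$ have the same sum over each fiber of $\pi$. In particular $\sigma(i,j)=0$ unless $i\equiv j\pmod3$.

The manifold $N(W)$ is a sum of lens spaces. For $\alpha=W$ and $i<j$, formula \eqref{line} reads $\eta_-(x^iy^j)=\sum_k\sigma(i+kW,j+kW)$. This vanishes for $i=j-1$, and so for all $i<j$ by Lemma~\ref{eta}(2). By symmetry $\sigma$ is supported on the diagonal, where $\pi$ is injective. Therefore $\sigma=\sigma'$.
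\QED{Proposition~\ref{alex}}

\section{Recovering a seiferter from its Alexander polynomial}\label{sec:detect}

Orient $c$ as in Proposition~\ref{alex}. We may assume $c\ne s_2,s_3$. Define $\psi,\theta\in H^1(M)$ by
\[
\psi(x)=1,\quad\psi(y)=-1,\qquad\theta(x)=0,\quad\theta(y)=1 .
\]
They have slopes $w$ and $0$, and the kernel of $\psi$ is generated by $u$. After tubing, a norm minimizing surface for $\theta$ is connected and is bounded by one longitude of $c$ and $W$ meridians of $K$. It is planar if $\|\theta\|_T\le W-1$.

\begin{proposition}\label{easy}
If $c_0\ne h$ and $w\in\{1,2,3\}$, then $c$ is basic. If $c_0=h$, then $c=c'$.
\end{proposition}

\PF{Proposition~\ref{easy}}
Let $c_0\ne h$. If $w=1$, Lemma~\ref{norm} gives $\|\theta\|_T=0$, so $c=c_\mu$. If $w=2$ or $3$, then $w=w_0$ or $(n,w_0)=(w+1,1)$, and $f=w^2/6$ by \eqref{f}. The polynomial $\Delta_w$ has breadth zero for the class of this slope. So $M$ contains an annulus from the slope $6$ on $K$ to the slope $f$ on $c$. Then $K$ is parallel into $\partial V$, and $c$ is basic.

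Let $c_0=h$, so that $f=w$ and $W\ge2$. By Lemma~\ref{norm}, $\|\theta\|_T\le W-1$ and $\|\psi\|_T\le2$. So $c$ bounds a disk $D$ meeting $K$ in $W$ points, and $K\cup-c$ has a connected Seifert surface $F$ of genus one. We can arrange that $F\cap D$ consists of $W$ arcs from $K$ to $c$. Cap off $F$ to a Seifert surface $\widehat F$ for $K$ in the lens space $Z=V(w)$.

We have $N(w)\cong N'(w)=K(6)\#Z$, where $x$ and $u$ generate the homology of the two summands. Define a character by $\omega(x)=e^{2\pi i/6}$ and $\omega(u)=e^{2\pi i/W}$. It is nontrivial on each factor of $\pi_1(N(w))=\Z_2*\Z_3*\Z_W$, so $\dim H_1(M(w);\omega)\ge2$. On $Z-\widehat F$ it agrees with a nontrivial character $\zeta$ of $Z$, and $H_*(Z;\zeta)=0$. If $\omega$ were nontrivial on $\widehat F$, then $H_1(Z-\widehat F;\zeta)\cong H^1(\widehat F;\zeta)$ would have dimension one. It would also map onto $H_1(M(w);\omega)$, since $H_0(\widehat F;\omega)=0$. Hence $\omega$ is trivial on $\widehat F$.

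Thus every closed curve in $F$ meets $D$ algebraically a multiple of $W$ times. We can therefore label the regions of $F-D$ by $\Z/W$, so that crossing an arc positively adds one. The $W$ segments of $c$ receive distinct labels, so there are $W$ regions, each with connected boundary. By Euler characteristic, $W-1$ of them are rectangles. Across these we push all but one strand of $K-D$ onto a curve of slope $w$ in $\partial V$. The last strand lies in a ball. So $K$ is obtained from that curve by tying a local knot, necessarily $T_{3,2}$, and $c=c'$.
\QED{Proposition~\ref{easy}}

For the rest of this section $c_0\ne h$ and $w=n-w_0$, with $w\ge4$ or $w<0$. Put $\rho=0$ in the first case and $\rho=1$ in the second. We use the fact that the breadth of $\HFL(L)$ with respect to $\phi$ is $\|\phi\|_T+|\phi(x)|+|\phi(y)|$ \cite{OSnorm}. Together with Lemma~\ref{norm} and the Euler characteristic $(1-x)(1-y)\Delta$, it shows that $\|\theta\|_T=W-1+2\rho$ and that $\HFL$ is supported in the rows $-\rho\le j\le W+\rho$.

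\begin{lemma}\label{fibered}
The link $K\cup-c$ is fibered, with fiber $F$ of genus one. If $\rho=1$, the row $j=W+1$ of $\HFL$ has rank four and Euler characteristic $(1-x)^2$ up to a unit.
\end{lemma}

\PF{Lemma~\ref{fibered}}
Work with $L$ if $n>0$ and with $\bar L$ if $n<0$, in the coordinates of \eqref{H}. Let $g(i,j)$ and $g^*(i,j)$ be the dimensions of the homology of the cones of $A_{i,j}\to A_{\infty,j}$ and $A_{i,j}\to A_{i,\infty}$. Setting the four variables equal to zero one at a time expresses $\HFL(i,j)$ as the homology of an iterated cone. This gives
\begin{equation}\label{cone}
\dim\HFL(i,j)\le\sum_{|a|,|b|\le1}(2-|a|)(2-|b|)\,g(i+a,j+b),
\end{equation}
and the same bound with $g^*$.

Let $\rho=1$, so that $n<0$ or $(n,W)=(2,1)$. Since $\HFL$ vanishes above the row $W+1$, the map $A_{i,j}\to A_{i,j+1}$ is a quasi-isomorphism for $j>W$, and $g^*(i,j)=0$ there. If $n<0$, then \eqref{H} shows that $H_*(A_{i,W})$ is free and has the same value of $H$ as $A_{i,\infty}$. The latter is the complex of the left-handed trefoil, so $g^*(i,W)=\delta_{iW}$. If $n=2$, then $H_*(A_{i,\infty})$ is free, and \eqref{mirror} and \eqref{H} give $g^*(i,1)=\delta_{i0}$. So the top row has ranks at most $1,2,1$, centered at $i=W$ or $i=0$ respectively. The Euler characteristic shows that these ranks are attained.

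By \cite{Ni1}, it now suffices to show that the part of $\HFL$ in centered $\psi$--grading at least $2$ has rank at most one, since the Euler characteristic is nonzero in grading $2$.

Suppose $n\ne2$. The grading is $i-j$, and by \eqref{H} we have $g(i,j)=(\kappa(j)-i)^++\tau_\rho(i,j)$. In the half plane $i\ge j$, this is nonzero only where $i,j\le0$, and at $(W,W)$ if $\rho=0$. Let $\HFL(i,j)\ne0$ with $i-j\ge2$. If $\rho=0$, then $j\ge0$, so \eqref{cone} leaves only $(W+1,W-1)$, with rank at most one. If $\rho=1$, it leaves only $(1,-1)$. This is symmetric to the end $(W-1,W+1)$ of the top row, which has rank one.

Suppose $n=2$. The grading is $i+j-1$, and the top row contributes rank one, at $(1,2)$. Here $\Delta=1-y-y^{-1}+x^{-1}y+xy^{-1}$. The class $(x,y)\mapsto(5,2)$ has slope $f=-\frac52$, so its norm is at most $6$ by Lemma~\ref{norm}. Hence $5i+2j\le10$ on the support of $\HFL$. This excludes all points with $j\le1$ and $i+j\ge3$.
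\QED{Lemma~\ref{fibered}}

The next proof follows the method of Baldwin--Sivek \cite{BS} and Li--Ye \cite{LY}. Binns and Dey \cite{BD} give a general description of links whose top group has this rank.

\begin{lemma}\label{disk}
The knot $c$ bounds a disk meeting $K$ in $W+2\rho$ points.
\end{lemma}

\PF{Lemma~\ref{disk}}
We may assume $\rho=1$. A norm minimizing surface $S$ for $\theta$, chosen as above, has genus one. Let $Z$ be the sutured manifold obtained by cutting $M$ along $S$; it has $H_2(Z)=0$. The top row of $\HFL$ is $SFH(Z)\otimes\mathbb F^2$, the second factor coming from an extra pair of meridional sutures \cite{J1,J2}. So $SFH(Z)$ has rank two, and its Euler characteristic, the torsion of $(Z,R_-)$ \cite{FJR}, maps to $1-x$ up to a unit.

By \cite{J2}, product annuli cut $Z$ into reduced pieces without changing $SFH$, and a reduced, horizontally prime piece other than a product has rank at least $b_1+1$. Rank one characterizes products, and a piece of prime rank is horizontally prime. Hence $Z=(R\times I)\cup\Gamma$, where $\Gamma$ has torus boundary and the same torsion. Adding collars, we assume that every suture of $\Gamma$ is glued to $R\times I$.

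If $\Gamma$ had two sutures, its torsion would be $\Delta_\Gamma(t)(1-t^p)/(1-t)$, which vanishes at $t=1$ only if it vanishes identically. Each further pair of sutures doubles the rank. So $\Gamma$ is a solid torus with four longitudinal sutures $\gamma_1,\dots,\gamma_4$, in cyclic order, and its core has class $x^{\pm1}$. Let $R_+$ contain the annuli from $\gamma_1$ to $\gamma_2$ and from $\gamma_3$ to $\gamma_4$.

Fill $K$ back in, capping off $S$ and $R$ to $\widehat S$ and $\widehat R$. The surface $\widehat S$ is compressible because $c$ is trivial. If no component of $\widehat R$ were a disk, all the gluing annuli would be incompressible, and so would $\widehat S$. So we may assume that $\gamma_1$ bounds a disk component of $\widehat R$. This disk meets $K$ once, since $\gamma_1$ has class $x^{\pm1}$ and all intersections have the same sign. Consequently the curve $\beta\subset S$ between $\gamma_3$ and $\gamma_4$ is joined to a meridian of $K$ by an annulus in $Z$.

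Suppose that $\beta$ separates $S$. Then $\widehat R$ has three components. As $R_+$ and $R_-$ are both connected, these components meet $\Gamma$ in $\gamma_1$, in $\gamma_3$ and in $\gamma_2\cup\gamma_4$. Only one contains $c$. So joining $\gamma_1$ to $\gamma_3$, or else $\gamma_2$ to $\gamma_4$, by an annulus across $\Gamma$ gives a closed surface in $S^3$. It is nonseparating in the first case and nonorientable in the second, which is impossible. Thus $\beta$ is nonseparating, and surgery of $S$ along the annulus gives the required disk.
\QED{Lemma~\ref{disk}}

Let $D\subset M$ be this punctured disk. It is norm minimizing, hence essential. It has $W+\rho$ punctures of one sign, which we call \textit{positive}, and $\rho$ \textit{negative} punctures. Let $\varphi$ be the monodromy of $F$. Call an arc in $F$ \textit{spanning} if it joins the two boundary components. Isotopies may move endpoints along $\partial F$. The following count of saddles is of the kind used in the braid foliation theory of Birman and Menasco.

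\begin{lemma}\label{arc}
There are disjoint, nonisotopic spanning arcs $\epsilon,\epsilon'$ with $\varphi(\epsilon)$ isotopic to $\epsilon'$. They can be chosen so that the core $e$ of the annulus $F-(\epsilon\cup\epsilon')$ has class $u^s$ with $|s|\le\max(2,W-1)$.
\end{lemma}

\PF{Lemma~\ref{arc}}
No spanning arc is $\varphi$--invariant. Such an arc would sweep out a nonseparating annulus, whereas the Newton polygon of $\Delta_w$ is two-dimensional. Note also that $s$ is the intersection number of $e$ with $D$.

By \cite[Theorem~4]{Th}, we may isotope $D$ so that $\partial D$ is transverse to the fibers and all tangencies are saddles, in distinct fibers. There are $W-1+2\rho$ saddles. A regular fiber meets $D$ in $W$ spanning arcs, possibly some circles, and, if $\rho=1$, one arc $\delta$ from a positive puncture to the negative one. All of these are essential in both surfaces.

\textit{Case 1. No leaf on $D$ is a circle, and some positive puncture $p$ meets at most one singular leaf.} It meets exactly one, because $D$ is not an annulus. The arcs at $p$ just before and just after this saddle are disjoint up to isotopy, and are related by the monodromy. They cannot both end at the negative puncture, so both are spanning; take them as $\epsilon,\epsilon'$. Two separatrices of the saddle end on $c$. The curve $e$ is obtained by pushing their union to the side away from the separatrix to $p$, and closing it up along $c$. It crosses one separatrix and at most $W-2$ other arcs, so $|s|\le W-1$.

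\textit{Case 2. Otherwise.} We claim that $\rho=1$ and that some spanning arc $\epsilon'$ can be isotoped off each of $\delta$ and $\varphi(\delta)$.

Suppose first that no leaf is a circle. Then each saddle is joined to exactly two positive punctures, and each positive puncture to at least two saddles. So $\rho=1$, and each positive puncture is joined to exactly two saddles. In one turn around the fibration, the arc at the positive end of $\delta$ becomes a spanning arc and then becomes $\varphi^{\pm1}(\delta)$. This proves the claim. Suppose next that some leaf is a circle. It encloses exactly the two ends of $\delta$, and hence exactly one saddle. So $\delta$ changes only once in a turn, and $\delta$, $\varphi(\delta)$ can be made disjoint. Take $\epsilon'$ in their complement.

Now $\epsilon'$ and $\epsilon=\varphi^{-1}(\epsilon')$ are nonisotopic spanning arcs missing $\delta$. Therefore $F-\delta$ is a pair of pants, and $\epsilon,\epsilon'$ are the two seams ending on $c$. They are disjoint, and every spanning arc missing $\delta$ is isotopic to one of them. The curve $e$ meets $\delta$ once, and each circle of $F\cap D$ once algebraically.

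There is at most one such circle. Indeed, two would be parallel and nonseparating in $F$, and would cobound an annulus without saddles in $D$. Then $\varphi$ would have a periodic nonseparating curve. But its characteristic polynomial on the capped off torus is $x\Delta_w|_{u=1}=1+(w-2)x+x^2$, which has no root of unity as a zero for $w<0$. Thus $|s|\le2$.
\QED{Lemma~\ref{arc}}

\begin{proposition}\label{unique}
The link $L$ is determined by $w$.
\end{proposition}

\PF{Proposition~\ref{unique}}
View $F$ as a torus with two punctures on the horizontal circle $\epsilon\cup\epsilon'$. Let $a$ be a horizontal loop parallel to $e$, and let $b$ and $b'$ be vertical loops crossing $\epsilon'$ and $\epsilon$ respectively. We choose them so that $q=aba^{-1}b'^{-1}$ is the boundary component on $K$. Then $\pi_1(F)$ is free on $a,b,q$. Since $\varphi(\epsilon)=\epsilon'$, we can represent $\varphi$ by an automorphism with
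\[
\varphi(q)=q,\qquad\varphi\langle a,b\rangle=\langle a,b'\rangle,\qquad\varphi([a,b])=[a,b'] .
\]
Let $A=u^s$, $B$, $Q$ be the classes of $a,b,q$ in $H_1(M)$. Reflecting the picture in the horizontal circle if necessary, we have $Q=u^w$. The conclusion of Lemma~\ref{arc} is symmetric in $\varphi^{\pm1}$, so we may assume that the stable letter of the mapping torus has class $t=xu^k$ for some $k$.

Let $J$ be the Fox Jacobian of $\varphi$, acting on the span of $da,db$ modulo $dq$. Then $\det(t-J)$ equals $\Delta_w$ up to a unit. We have
\[
d[a,b]=(1-B)\,da+(A-1)\,db,\qquad db'\equiv Q^{-1}\big((1-B)\,da+A\,db\big).
\]
The Jacobian from the basis $(da,db)$ to the basis $(da,db')$ commutes with the boundary map and takes $d[a,b]$ to $d[a,b']$. So it has determinant one, and $\det J=A/Q=u^{s-w}$. Comparison with $\Delta_w$ gives $s=2k+1$.

If $W\ge2$, put $u=e^{2\pi i/W}$. Then $Q=1$ and $(A,B)\ne(1,1)$. Thus $d[a,b]$ is nonzero, and it is an eigenvector of $J$ with eigenvalue $A$. The other eigenvalue is $1$. The zeros of $\Delta_w$ are now $x=1$ and $x=u$, so $k\equiv0$ or $-1\pmod W$. Thus $s\equiv\pm1\pmod{2W}$ for every $W$, and Lemma~\ref{arc} gives $s=\pm1$.

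If $s=-1$, reflect the picture again and replace $(x,u)$ by $(xu^{w-1},u^{-1})$, which preserves $\Delta_w$ up to a unit. After changing the marking by Dehn twists along $e$, we then have in either case
\[
A=u,\qquad B=1,\qquad Q=u^w,\qquad t=x .
\]
In particular $\Delta_w$ determines the trace of $J$.

Two monodromies with these data differ by a mapping class of the one-holed torus $F-\epsilon$ which preserves $A$ and $B$. Such a class is a product of $i$ Dehn twists along $b$ and $j$ twists along the boundary of that torus. It fixes $db$ and sends $da$ to $da+(iu-j(u-1)^2)\,db$. Since $J(db)=d[a,b']/(u-1)$, the two traces differ by
\[
\big(iu-j(u-1)^2\big)\,\frac{1-u^{-w}}{u-1}.
\]
Hence $i=j=0$.

So the exteriors of two links with the same $w$ are homeomorphic, respecting the boundary components. The homeomorphism either fixes $x$ and $u$, or sends $x$ to $xu^{w-1}$. In the second case $xu^{w-1}$ lies in the peripheral subgroup $\langle x,u^w\rangle$, so $w=-1$. Then $K$ has winding number one in $V$ and a nontrivial surgery yielding a solid torus. By Theorem~\ref{GS} it is a core of $V$, which is absurd. Therefore the homeomorphism preserves meridians and extends over $S^3$. It preserves orientation because the trefoil is chiral.
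\QED{Proposition~\ref{unique}}

\PF{Theorem~\ref{main}}
We have seen that the listed knots are seiferters. Conversely, let $c$ be a seiferter. By Lemmas~\ref{model} and \ref{zero} and Propositions~\ref{alex} and \ref{easy}, $c$ is on the list unless $c_0\ne h$ and $w=n-w_0$ satisfies $w\ge4$ or $w<0$. In that case consider $c^{m+w_0-1}$, which is one of the knots in (2) or (4). It is a seiferter with the same model and the same $W$, and hence the same $w$. By Proposition~\ref{unique} it equals $c$.
\QED{Theorem~\ref{main}}

\section{The remaining slopes and successive surgeries}\label{sec:extra}

\begin{lemma}\label{hyp}
Let $c$ be a seiferter for $(K,n)$, where $n\in\{0,7\}$, with $W=1$. Suppose that $N$ fibers over the disk with at most two exceptional fibers and with fiber slope $f\ne1/(n-6)$. Then $c$ is hyperbolic.
\end{lemma}

\PF{Lemma~\ref{hyp}}
The manifold $M$ is irreducible, and it is not Seifert fibered because $c\ne s_2,s_3$. Suppose that it contains an essential torus $T$. In $V$, the torus $T$ compresses on the side containing $K$. Since $W=1$, the knot $K$ is neither a cable nor a nontrivial braid there. By Theorem~\ref{GS}, $T$ is incompressible in $N$, hence boundary parallel in $N$.

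As $T$ is not boundary parallel in $M$, it does not separate $K$ from $c$. So it bounds a knotted solid torus $P\supset K\cup c$, in which $c$ is null-homologous, and surgery on $K$ turns $P$ into a solid torus with core $c$. Then $K$ does not lie in a ball in $P$. A trefoil is not a satellite, so $K$ is a core of $P$. The parallelism between $T$ and $\partial N$ is now determined on homology by the linking numbers, which are the same as for $c_\mu$. This gives $f=1/(n-6)$, a contradiction.
\QED{Lemma~\ref{hyp}}

\PF{Theorem~\ref{extra}}
It remains to treat $n=7$ and $n=0$.

\textit{The case $n=7$.} Take two Heegaard tori of $S^3$, each with Seifert form $((a,b),(a',b'))\mapsto ab'$. On the first take the curves $(2,3)$ and $(1,1)$, and on the second the curves $(1,1)$ and $(-2,-1)$. Each pair meets once, and the two signs are opposite. Form the connected sum of the splittings at the intersection points. We obtain disjoint oriented curves
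\[
K=(2,3)\#(1,1),\qquad c=(1,1)\#(-2,-1)
\]
on a Heegaard surface of genus two. Here $K=T_{3,2}$ has surface slope $7$, the knot $c$ is trivial with surface slope $3$, and $\lk(K,c)=2-1=1$.

The curve $K$ meets a meridian disk of each handlebody once. So the surface becomes a Heegaard torus of $K(7)$ containing $c$. As $c$ is not null-homologous in $K(7)$, it is a regular fiber of a fibration with at most two exceptional fibers, and $f=3$. It is hyperbolic by Lemma~\ref{hyp}. Its linking number distinguishes it from $c^{-7},c^{-6},c^{-5}$.

\textit{The case $n=0$.} This construction was suggested by Fickle's use of unknotted curves on Seifert surfaces of genus one \cite{Fi}. The fiber $\Sigma$ of $K$ is a plumbing of two Hopf bands. Both resolutions of the union of their cores are unknots, and one of them, $\beta$, has surface slope $3\varepsilon$ with $\varepsilon=\pm1$.

Place $c_\mu$ so that it pierces $\Sigma$ at a point of $\beta$ near $\partial\Sigma$. Let $\beta_1,\beta_2\subset\Sigma$ be parallel copies of $\beta$ on its two sides, linking $c_\mu$ zero times and once respectively. Perform $4\varepsilon$--surgery on $\beta_1$ and $2\varepsilon$--surgery on $\beta_2$. This composes the monodromy with the map pushing the point $c_\mu\cap\Sigma$ around $\beta$. It leaves $(S^3,K)$ unchanged and turns $c_\mu$ into a section $c$ of the fibration. This section is isotopic to $\beta$ in $S^3$, so it is trivial. The linking matrix of $\beta_1\cup\beta_2$ has determinant $-1$, and so the $0$--framing of $c_\mu$ becomes the $4\varepsilon$--framing of $c$.

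Sections of the torus bundle $K(0)$ are classified up to isotopy by the cokernel of the monodromy minus the identity, which is trivial. So $c$ is isotopic to $c_\mu$ in $K(0)$, by translations in the fibers. The push around a straightened $\beta$ is also by translations near the moving point. Hence this isotopy matches the two framings above, and $f=-\frac16+4\varepsilon$. By Lemma~\ref{hyp}, $c$ is a hyperbolic seiferter. It differs from $c^1$ and $c^2$ by its linking number. It differs from $c^0$ because there the framing changes by $\pm2$ \cite[Proposition~2.2(3)]{DMM}.
\QED{Theorem~\ref{extra}}

\PF{Corollary~\ref{triple}}
We return to $T_{-3,2}$. Suppose that twisting $p$ times along a common seiferter $c$ for the slopes $m,m-1,m-2$ gives a hyperbolic knot with slopes $0,-1,-2$. Then $p\ne0$. Theorem~\ref{main} applies to at least one of $m,m-1,m-2$. The nonhyperbolic links on its list have graph manifold exteriors, and twisting them gives no hyperbolic knot. Thus $c=c^k$ with $k\ge-1$ or $k\le-6$, and
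\[
|m-k|\le2,\qquad m+p(k+1)^2=0 .
\]
If $k=-1$, then $m=0$. But $c^{-1}$ is null-homologous in $T_{-3,2}(0)$, and no Seifert fiber is. Otherwise $(k+1)^2\le|m|\le|k|+2$, so $k=0$ and $m\in\{\pm1,\pm2\}$. Then $c^0$ is a seiferter for the slope $1$ or $-3$, contrary to Theorem~\ref{main}.
\QED{Corollary~\ref{triple}}

The example with slopes $-2,-1,0$ in the proof of \cite[Theorem~3.13]{DMM} is a mirror image, and so arises from $T_{3,2}$.

\begin{question}
Are there only finitely many hyperbolic seiferters for $(T_{-3,2},m)$ when $m\in\{0,-1,-5,-7\}$?
\end{question}

\end{document}
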